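\documentclass[leqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\g{\mathfrak g}\def\h{\mathfrak h}\def\f{\mathfrak f}
\def\vv{\mathbf v}\def\OO{\mathcal O}\def\cS{\mathcal S}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\NS}{NS}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}
\title[Stable principal bundles on a K3 surface]{Sharp existence via holonomy for stable principal bundles on a K3 surface}
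\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the second Chern classes of stable principal $G$-bundles on an arbitrary K3 surface with a generic K\"ahler class, for every simple and simply connected group $G$. In particular, we show that a $G$-instanton with full holonomy exists precisely when Riemann--Roch gives a non-positive Euler characteristic in every non-trivial irreducible representation. We solve the same problem for orthogonal bundles with prescribed Stiefel--Whitney class. For $E_8$ the smallest instanton number is $9$, one less than the value customary in heterotic string theory. Finally, we find the smallest automorphism algebra of an $E_8$-instanton of each charge.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The first question about a moduli space of bundles is whether it is empty. For vector bundles on a K3 surface the answer is known, by work of Mukai, Yoshioka and others \cite{Muk87,Yos99,Yos01}, and much of the modern theory of K3 surfaces rests on it. For example, a $\mu$-stable bundle of rank $n\geq2$ with trivial determinant exists exactly when $c_2\geq2n$.

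The same question can be asked for any simple structure group $G$. In differential geometric terms, it asks which instanton numbers are attained by irreducible anti-self-dual connections. On the four-sphere, Atiyah, Hitchin and Singer found the sharp bound for every simply connected $G$ \cite[\S8]{AHS}. On K3 surfaces there are existence theorems for large $c_2$, spectral constructions on elliptic surfaces, and predictions from string theory, but we know of no published sharp result outside type $A$. The goal of this paper is to supply one for all simply connected groups and for the special orthogonal groups.

\subsection*{Summary of Results and Techniques}

Let $X$ be a complex K3 surface, projective or not. A K\"ahler class $\omega$ is \emph{generic} if it is orthogonal to no non-zero class in $\NS(X)$. A very general K\"ahler class is generic, and so is the polarization when $X$ is projective of Picard number one. See Remark \ref{Rem:walls} for other polarizations.

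The \emph{charge} of a holomorphic principal $G$-bundle $P$ is the number $k$ defined by $c_2(\ad P)=2h^\vee k$, where $h^\vee$ is the dual Coxeter number. For simply connected $G$ it is an integer, and it determines the topological type of $P$. The bundle $P(V)$ associated to a representation $V$ has $c_2=j(V)k$, where $j(V)$ is the Dynkin index. We call $P$ \emph{irreducible} if $\ad P$ is $\mu$-stable. This means that $P$ comes from an instanton whose holonomy is Zariski dense in $G$, and it implies that $P$ is stable in the sense of Ramanathan. Our bounds are as follows.
\[
\begin{array}{c|cccccccc}
G&\SL_n&\Sp_{2n}&\Spin_N\ (N\geq7)&G_2&F_4&E_6&E_7&E_8\\ \hline
k_{\rm irr}(G)&2n&4n&\max(N,8)&7&9&9&10&9\\
k_{\rm st}(G)&2n&4n&\max(N-1,7)&6&8&9&10&9
\end{array}
\]

Our first result says that Riemann--Roch is the only obstruction.

\begin{Thm}\label{Thm:Main1}
Let $G$ be simple and simply connected, let $\omega$ be a generic K\"ahler class on a K3 surface $X$, and let $k\in\Z$. The following are equivalent.
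\begin{enumerate}
\item There is an irreducible $G$-bundle of charge $k$ on $X$.
\item $2\dim V\leq j(V)k$ for every non-trivial irreducible representation $V$ of $G$.
\item $k\geq k_{\rm irr}(G)$.
\end{enumerate}
\end{Thm}

A stable bundle may have smaller holonomy, and for some groups this lowers the bound by one.

\begin{Thm}\label{Thm:Main2}
Under the same hypotheses, there is a stable $G$-bundle of charge $k$ on $X$ if and only if $k\geq k_{\rm st}(G)$.
\end{Thm}

For $N\geq5$, the topological type of an $\SO_N$-bundle is given by its charge $k=\frac12c_2(P(\C^N))\in\Z$ together with its second Stiefel--Whitney class.

\begin{Thm}\label{Thm:Main3}
Let $\omega$ be generic, $N\geq5$, $k\in\Z$ and $w\in H^2(X,\Z/2)$. An irreducible $\SO_N$-bundle of charge $k$ with $w_2=w$ exists if and only if $k\geq N$ and, in case $w=0$, also $k\geq8$.
\end{Thm}

We do not treat the remaining groups that are not simply connected. In the case of most interest in physics, the theorems also describe what happens below the bound.

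\begin{Cor}\label{Cor:E8}
Let $\omega$ be generic, and let $P$ be a non-trivial polystable $E_8$-bundle of charge $k$. Then $k\geq4$. For $k=4,5,6,7,8$ the Lie algebra $H^0(\ad P)$ contains
\[
\mathfrak e_7,\quad\mathfrak e_7,\quad\mathfrak e_6,\quad\mathfrak f_4,\quad\mathfrak{so}_8,
\]
respectively, and in each case equality holds for some $P$. For every $k\geq9$ there is such a $P$ with trivial automorphism group.
\end{Cor}

The existence proofs have three steps. Twistor rotation allows us to work on any one K3 surface of our choice. There we assemble a bundle for a semisimple subgroup $H\subset G$ out of stable vector bundles. We then show that a general deformation of the induced $G$-bundle is irreducible, provided that the summands of $\g/\h$ have negative Euler characteristic.

For $E_7$ and $E_8$ we take $H$ not simply connected, and use $H$-bundles that do not lift to the universal cover. For instance, a K3 surface of degree $h^2=2$ and Picard number one carries $\mu$-stable bundles $E$ with Mukai vector $(9,3h,1)$. For general such $E$,
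\[
\End_0E\ \oplus\ (\Lambda^3E)(-h)\ \oplus\ (\Lambda^3E^\vee)(h)
\]
is the adjoint bundle of a stable $E_8$-bundle of charge $9$.

\subsection*{Relation to other work}

Existence for large charge goes back to Taubes \cite{Tau84} and, for principal bundles on projective surfaces, to Balaji \cite{Bal07}. The bound for $\SL_n$ in Theorem \ref{Thm:Main2} is Yoshioka's \cite{Yos99}. Bundles on elliptic surfaces were constructed by Donagi \cite{Don97} and by Friedman, Morgan and Witten \cite{FMW97,FMW99}; we use this construction only for $\SL_n$. Holonomy groups of stable bundles were studied by Balaji and Koll\'ar \cite{BK08}.

Comparing index formulas along a chain of subgroups is the method of \cite{AHS}. In physics it is the Higgs mechanism, and for bundles on K3 surfaces it appears in \cite{DMW96,MV96,BIKMSV}, where several entries of our table are anticipated. In that literature $E_8$ is completely broken from charge $10$ onwards, and the generic unbroken group at charge $9$ is taken to be $\mathrm{SU}(3)$. Corollary \ref{Cor:E8} confirms the predicted groups for $k\leq8$. At $k=9$ the predicted family exists, but so does a family of stable bundles, which we have not found in the literature; see Remark \ref{Rem:nine}. That bundles which do not lift can carry fractional charge is an observation of 't Hooft \cite{tH81}. Transport along twistor lines is a standard technique, for which see \cite{Ver96} and \cite[Ch.~7]{Huy16}.

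\subsection*{Notation}

All groups are complex algebraic groups, and $\g,\h$ are the Lie algebras of $G,H$. We write $\End_0E$ for the bundle of traceless endomorphisms of $E$. The Mukai vector of a sheaf is $\vv=(r,c_1,a)$ with $a=r+\mathrm{ch}_2$, so that $\vv^2=c_1^2-2ra$. Long roots have square $2$. Branching rules and Dynkin indices can be found in \cite{Sla81}, whose indices are twice ours.

\section{Review: Principal bundles and sheaves on K3 surfaces}

\subsection{Holonomy}

Let $G$ be semisimple, and give $X$ the Ricci-flat metric in a K\"ahler class $\omega$. By \cite{RS88,AB01}, a $G$-bundle $P$ is polystable if and only if $\ad P$ is $\mu$-polystable, and this holds if and only if $P$ comes from an anti-self-dual connection for a maximal compact subgroup. Moreover, $P$ is stable if and only if it is polystable and $H^0(\ad P)=0$.

The \emph{holonomy} of a polystable bundle $P$ is the Zariski closure $H\subset G$ of the holonomy group of this connection. It is reductive, and it is connected because $X$ is simply connected. The structure group of $P$ reduces to $H$, so $P(U)$ makes sense for every $H$-module $U$, and it is polystable of degree zero. Holomorphic sections of $P(U)$ are parallel, as are its saturated subsheaves of degree zero. Hence
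\begin{enumerate}
\item[(H1)] $H^0(P(U))=U^H$;
\item[(H2)] the saturated subsheaves of $P(U)$ of degree zero are the $P(U')$, for $H$-submodules $U'\subset U$.
\end{enumerate}
Thus $P$ is stable exactly when $\g^H=0$. If $G$ is simple, then applying (H2) to $\h\subset\g$ shows that $P$ is irreducible exactly when $H=G$. If $\omega$ is generic, then every line bundle of degree zero is trivial, so by (H1) the group $H$ has no non-trivial character and is semisimple.

\subsection{The index inequality}

Serre duality and (H1) give $h^0(P(U))=h^2(P(U))=\dim U^H$. If $c_1(P(U))=0$, then $\chi(P(U))=2\dim U-c_2(P(U))$, and therefore
\begin{equation}\label{eq:index}
c_2(P(U))\geq2(\dim U-\dim U^H).
\end{equation}
Suppose that $H$ is semisimple, with simple ideals $\h_i$ and corresponding charges $k_i$. Applying \eqref{eq:index} to $\h_i$ shows that $k_i>0$. For an irreducible $H$-module $U$ with highest weight $(\lambda_i)$, Chern--Weil theory gives
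\begin{equation}\label{eq:casimir}
\delta(U):=\frac{c_2(P(U))}{\dim U}=\sum_ik_i\,\frac{(\lambda_i,\lambda_i+2\rho_i)}{\dim\h_i}.
\end{equation}
In particular, $\delta$ is strictly increasing for the dominance order on highest weights. If $U$ is non-trivial, then $\delta(U)\geq2$, with equality exactly when $\chi(P(U))=0$.

\subsection{Stable vector bundles}

The $\PGL_r$-bundle defined by a vector bundle $E$ of rank $r$ and Mukai vector $\vv$ has charge
\begin{equation}\label{eq:charge}
k(E)=r+\frac{\vv^2}{2r}.
\end{equation}

\begin{Thm}[\cite{Muk84,Muk87}, {\cite[Thm.~8.1]{Yos01}}]\label{Thm:MY}
Let $\Pic(X)=\Z h$ with $h$ ample, and let $\vv$ have positive rank. The moduli space of Gieseker stable sheaves of class $\vv$ is either empty or smooth of dimension $\vv^2+2$. It is non-empty if $\vv$ is primitive and $\vv^2\geq-2$.
\end{Thm}

We will use the following standard consequence.

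\begin{Lem}\label{Lem:lf}
Let $\Pic(X)=\Z h$ with $h$ ample. If there is a $\mu$-stable sheaf of class $(r,c,a)$ with $r\geq2$, then there is a $\mu$-stable vector bundle of class $(r,c,a')$ for every $a'\leq a$. In particular, every class $\vv=(r,h,a)$ with $r\geq2$ and $\vv^2\geq-2$ is the class of a $\mu$-stable bundle.
\end{Lem}

\begin{proof}
A subsheaf of colength $a-a'$ is $\mu$-stable of class $\vv'=(r,c,a')$. The $\mu$-stable sheaves of this class which have colength $l>0$ in their double dual depend on at most
\[
(\vv'^2-2rl+2)+l(r+1)<\vv'^2+2
\]
parameters, by \cite[Thm.~6.A.1]{HL10}. So the general one is locally free. For the last statement, note that Gieseker stability and $\mu$-stability agree when $c=h$.
\end{proof}

For trivial determinant we recall the spectral construction.

\begin{Prop}[cf.\ {\cite[Thm.~7.1]{FMW99}, \cite{Yos99}}]\label{Prop:spectral}
Let $n\geq2$ and $k\geq2n$. On some K3 surface with a generic K\"ahler class there is a $\mu$-stable bundle of rank $n$ with trivial determinant and $c_2=k$.
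\end{Prop}

\begin{proof}
Take an elliptic K3 surface with $\NS(X)=\Z\sigma\oplus\Z f$, where $\sigma$ is a section and $f$ is a fibre. The class $n\sigma+kf$ is nef and big, and it is base point free because $n\geq2$ \cite[Ch.~2]{Huy16}. Let $C$ be a smooth connected curve in this class.

The relative Fourier--Mukai transform of a line bundle $L$ on $C$ is a vector bundle $E$ of rank $n$, with $c_1(E)\in\Z f$ and $\vv(E)^2=C^2=2nk-2n^2$. Raising $\deg L$ by one adds $f$ to $c_1(E)$. We may therefore arrange that $c_1(E)=0$, and then $c_2(E)=k$. As $C$ is integral, the restriction of $E$ to the generic fibre is semistable and has no proper non-zero subbundle of degree zero. Hence $E$ is $\mu$-stable for all ample classes near the ray of $f$, and some of these are generic.
\end{proof}

\section{Independence of the surface}\label{sec:twistor}

Let $\Lambda$ be the K3 lattice, and fix a simple group $G$. For a marked K3 surface $X$ with K\"ahler class $\omega$, let $\cS(X,\omega)$ be the set of pairs $(k,H)$ that occur as the charge and the holonomy, up to conjugacy, of a polystable $G$-bundle. When $G=\SO_N$ we also record $w_2\in\Lambda/2\Lambda$.

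\begin{Prop}\label{Prop:twistor}
The set $\cS(X,\omega)$ is the same for all marked K3 surfaces $X$ and all generic $\omega$.
\end{Prop}

\begin{proof}
We start with two observations.
\begin{enumerate}
\item[(a)] The set $\cS(X,\omega)$ is defined in terms of anti-self-dual connections. It is therefore constant along the twistor family of $(X,\omega)$.
\item[(b)] If $\NS(X)=0$, then $\cS(X,\omega)$ does not depend on $\omega$. Indeed, all sheaves have degree zero, so polystability does not depend on $\omega$. Nor does the reductive group $H$, since it is determined by its invariants in the representations of $G$, and (H1) describes these holomorphically.
\end{enumerate}

Call a vector or a subspace of $\Lambda_\R$ \emph{irrational} if it is orthogonal to no non-zero element of $\Lambda$. The irrational vectors in an irrational subspace form the complement of countably many hyperplanes, so they are dense in it.

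Let $\Pi$ be an irrational oriented positive $2$-plane. By the surjectivity of the period map and the Torelli theorem, $\Pi$ is the period of a marked K3 surface with $\NS=0$. This surface is unique up to isomorphism and the sign of the marking, and its K\"ahler cone is its positive cone \cite[Chs.~7, 8]{Huy16}. By (b) we obtain a well-defined set $\cS(\Pi)$.

Suppose that two such planes $\Pi,\Pi'$ lie in a positive $3$-plane $W$. The line $\Pi^\perp\cap W$ contains a K\"ahler class, and $\Pi'$ is a period in the corresponding twistor family. So $\cS(\Pi)=\cS(\Pi')$ by (a). Moreover, if $\omega$ is generic on $X$, then the $3$-plane spanned by $\omega$ and the period of $X$ is irrational. It therefore contains an irrational $\Pi$, and $\cS(X,\omega)=\cS(\Pi)$.

It remains to compare arbitrary irrational planes. The pairs $(x,y)$ spanning a positive $2$-plane form a connected open set $\Omega\subset\Lambda_\R^2$, in which the pairs of irrational vectors are dense. Given a point of $\Omega$, choose an irrational $z$ that completes it to a basis of a positive $3$-plane. If $(x,y)$ and $(x',y')$ are irrational pairs near that point, then consecutive members of the sequence
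\[
\langle x,y\rangle,\quad\langle x,z\rangle,\quad\langle y',z\rangle,\quad\langle x',y'\rangle
\]
lie in a common positive $3$-plane. Thus every point of $\Omega$ has a neighbourhood in which all irrational pairs give the same set $\cS$. The result follows from the connectedness of $\Omega$.
\end{proof}

\begin{Rem}\label{Rem:w2}
A non-zero class $w\in\Lambda/2\Lambda$ lifts to a primitive vector. Up to an isometry, this vector is $e+te'$, where $e,e'$ is the standard basis of a hyperbolic plane in $\Lambda$ \cite[Ch.~14]{Huy16}. Changing the lift, we may take $t\in\{1,2\}$. Since the marking in Proposition \ref{Prop:twistor} is arbitrary, it suffices to treat $w=h\bmod2$ on surfaces with $\Pic(X)=\Z h$ and $h^2\in\{2,4\}$.
\end{Rem}

\section{The holonomy of a general deformation}\label{sec:deform}

In this section and the next two, we assume that $\Pic(X)=\Z h$ with $h$ ample and that $\omega=h$. In this section $G$ is any simple group.

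Given a family $(P_s)$ of $G$-bundles over a variety $S$, consider the torsion free quotients of the $\ad P_s$ of degree at most zero and of rank strictly between $0$ and $\dim G$. By Grothendieck's lemma \cite[Lem.~1.7.9]{HL10}, they have only finitely many Hilbert polynomials. We write $Q\to S$ for the union of the corresponding relative Quot schemes; it is projective over $S$. Both results of this section rest on the following first order statement.

\begin{Lem}\label{Lem:first}
Let $P$ be polystable with holonomy $H$, and let $\f\subset\g$ be an $H$-submodule. Suppose that the subbundle $P(\f)\subset\ad P$ extends over every first order deformation of $P$. Then $[U,\f]\subset\f$ for every irreducible $H$-submodule $U\subset\g$ with $\chi(P(U))<0$.
\end{Lem}

\begin{proof}
The obstruction to extending $P(\f)$ is given by the map
\[
H^1(\ad P)\longrightarrow\Ext^1(P(\f),P(\g/\f))=H^1\bigl(P(\Hom(\f,\g/\f))\bigr)
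\]
induced by the bracket $\beta:\g\to\Hom(\f,\g/\f)$. By assumption, this map is zero. As $\beta$ is $H$-equivariant, its restriction to $U$ is either zero or a split injection. The latter is impossible, because $H^1(P(U))\neq0$.
\end{proof}

We first apply this to vector bundles.

\begin{Prop}\label{Prop:typeA}
Let $E$ be a general member of a component of the moduli space of $\mu$-stable bundles of rank $r\geq2$. Then $\End_0E$ is $\mu$-stable, except possibly when $r\geq4$ is even and $k(E)=r+1$.
\end{Prop}

\begin{proof}
Take a family of such bundles over a smooth irreducible base $S$ with surjective Kodaira--Spencer maps. Stratify $Q$ by finitely many smooth varieties. By generic smoothness, after shrinking $S$ we may assume that every stratum is smooth over $S$. Then, for any member $E$ of the family, every saturated subsheaf of $\End_0E$ of degree zero extends over all first order deformations.

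Let $P$ be the $\PGL_r$-bundle of $E$, and suppose that its holonomy $H$ is a proper subgroup. Since $E$ is simple, we have $\g^H=0$. Thus $\C^r$ is an irreducible representation of the semisimple algebra $\h$; call its highest weight $\lambda$. Write $\g=\h\oplus\mathfrak m$ as $H$-modules. Every irreducible $U\subset\mathfrak m$ satisfies $[U,\h]=U\not\subset\h$. Lemma \ref{Lem:first} and \eqref{eq:index} then give
\begin{equation}\label{eq:zero}
\chi(P(U))=0\quad\text{for every irreducible }U\subset\mathfrak m.
\end{equation}

Let $U_0\subset\g=\mathfrak{sl}_r$ be the summand with highest weight $\lambda+\lambda^*$. It has multiplicity one, and all other summands have smaller highest weights. If $U_0\subset\mathfrak m$, then \eqref{eq:casimir} and \eqref{eq:zero} give $\delta(\h_1)<\delta(U_0)=2$ for any simple ideal $\h_1\subset\h$. This contradicts \eqref{eq:index}.

So $U_0$ is a simple ideal of $\h$. Since $\h$ acts faithfully on $\C^r$, it follows that $\h$ is simple and that its highest root is $\lambda+\lambda^*$. Outside types $A$ and $C$ the highest root is a fundamental weight, and in those types it is $\varpi_1+\varpi_1^*$. Hence $\h$ is $\mathfrak{sl}_r$ or $\mathfrak{sp}_r$, acting by the standard representation or its dual.

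As $H$ is proper, we must have $\h=\mathfrak{sp}_r$ with $r\geq4$ even. Then $\mathfrak m$ is the primitive part of $\Lambda^2\C^r$, which has dimension $\frac12(r-2)(r+1)$ and index $r-2$. So \eqref{eq:zero} says that $k(E)=r+1$.
\end{proof}

The next result enlarges the structure group.

\begin{Prop}\label{Prop:enlarge}
Let $P$ be a stable $G$-bundle with holonomy $H$. Assume that
\begin{enumerate}
\item $\g$ is a multiplicity-free $H$-module, and
\item $\chi(P(U))<0$ for every irreducible summand $U$ of $\g/\h$.
\end{enumerate}
Then $P$ deforms to an irreducible $G$-bundle.
\end{Prop}

\begin{proof}
We have $H^2(\ad P)=H^0(\ad P)^\vee=0$, so the stack of $G$-bundles is smooth at $P$. Choose a family over a smooth irreducible variety $S$ with $P_0=P$ and with $T_0S\to H^1(\ad P)$ surjective.

Suppose that no $\ad P_s$ is $\mu$-stable. Then some irreducible component of the open set of torsion free quotients in $Q$ dominates $S$. Its closure $Z$ surjects onto $S$. Choose $z\in Z$ over $0$, and let $F_0\subset\ad P$ be the kernel of the corresponding quotient. Since $\deg F_0\geq0$ and $\ad P$ is semistable, $F_0$ has degree zero and has finite colength in its saturation $F$. By (H2), $F=P(\f)$ for an $H$-submodule $0\neq\f\subsetneq\g$.

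We claim that $F_0=F$. Write $F_0$ as the flat limit, along a curve mapping to $Z$, of saturated subsheaves $F_t\subset\ad P_t$ with quotients $T_t$. The orthogonal complement $F_t^\perp$ for the Killing form is isomorphic to $T_t^\vee$. By Serre duality, $\chi(F_t^\perp)=\chi(T_t^{\vee\vee})\geq\chi(T_t)$. Hence
\[
\chi(F_t)+\chi(F_t^\perp)\geq\chi(\ad P)=\chi(F)+\chi(F^\perp).
\]
The flat limit of $F_t^\perp$ is a subsheaf of $F^\perp$ of the same rank and degree, so $\chi(F_t^\perp)\leq\chi(F^\perp)$. It follows that $\chi(F_0)=\chi(F_t)\geq\chi(F)$, which proves the claim.

By (1) and (H1), $\Hom(F,\ad P/F)=0$. Thus $T_zZ\to T_0S$ is injective. Since $\dim Z\geq\dim S$, it is bijective, and so $F$ extends over every first order deformation of $P$. Lemma \ref{Lem:first} and (2) show that an $H$-invariant complement of $\h$ in $\g$ normalizes $\f$. So does $\h$ itself. Therefore $\f$ is a proper non-zero ideal of $\g$, a contradiction.
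\end{proof}

\section{The classical groups}\label{sec:classical}

We begin by explaining how vector bundles are assembled. Let $E_1,\dots,E_s$ be bundles of ranks $r_i\geq2$. Suppose that there are integers $m>0$ and $e_i$ with
\[
\frac{c_1(E_i)}{r_i}=\frac{e_i}{m}\,h.
\]
Choose $m$-th roots of the transition functions of $\OO_X(h)$, and divide the transition functions of $E_i$ by their $e_i$-th powers. The result is a principal bundle for the group
\begin{equation}\label{eq:group}
(\SL_{r_1}\times\dots\times\SL_{r_s})\big/\{(\zeta^{e_1},\dots,\zeta^{e_s}):\zeta^m=1\},
\end{equation}
with adjoint bundle $\bigoplus\End_0E_i$ and charges $k(E_i)$.

\begin{Lem}\label{Lem:goursat}
Suppose that all the $\End_0E_i$ are $\mu$-stable. Then this principal bundle is polystable. Its holonomy is the whole group \eqref{eq:group} in each of the following cases:
\begin{enumerate}
\item the pairs $(r_i,k(E_i))$ are distinct;
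\item $m=1$, and the $E_i$ are pairwise non-isomorphic of rank two with trivial determinant.
\end{enumerate}
\end{Lem}

\begin{proof}
Polystability is clear. The holonomy algebra surjects onto each $\mathfrak{sl}_{r_i}$. If it is a proper subalgebra of their sum, then by Goursat's lemma its image in some $\mathfrak{sl}_{r_i}\oplus\mathfrak{sl}_{r_j}$ is the graph of an isomorphism. This gives $\End_0E_i\cong\End_0E_j$, which is impossible in case (1). In case (2) the isomorphism is inner, so $E_i\cong E_j$, which is impossible as well.
\end{proof}

\begin{Prop}\label{Prop:AC}
Irreducible $\SL_n$-bundles exist in every charge $k\geq2n$, and irreducible $\Sp_{2n}$-bundles exist in every charge $k\geq4n$.
\end{Prop}

\begin{proof}
By (H2), a polystable vector bundle with trivial determinant is $\mu$-stable exactly when its holonomy acts irreducibly on $\C^n$. Propositions \ref{Prop:spectral} and \ref{Prop:twistor} therefore give a $\mu$-stable bundle on $X$ of rank $n$ with trivial determinant and $c_2=k$, for any $k\geq2n$. As $k>n+1$, Proposition \ref{Prop:typeA} proves the first claim.

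For the second, let $n\geq2$ and write $k=k_1+\dots+k_n$ with all $k_i\geq4$. The irreducible $\SL_2$-bundles of charge $k_i$ form a family of dimension $4k_i-6>0$, so we can choose them pairwise non-isomorphic. By Lemma \ref{Lem:goursat}, their sum is an $\Sp_{2n}$-bundle of charge $k$ with holonomy $\SL_2^n$. If $V_i$ is the standard representation of the $i$-th factor, then
\[
\mathfrak{sp}_{2n}=\mathfrak{sl}_2^{\oplus n}\oplus\bigoplus_{i<j}V_i\otimes V_j,\qquad\chi(P(V_i\otimes V_j))=8-2(k_i+k_j)<0.
\]
Hence Proposition \ref{Prop:enlarge} applies.
\end{proof}

\begin{Prop}\label{Prop:BD}
Let $5\leq N\leq k$. There is an irreducible $\SO_N$-bundle of charge $k$
\begin{enumerate}
\item with $w_2=0$, if $k\geq8$;
\item with $w_2=h\bmod2$, if $h^2\in\{2,4\}$.
\end{enumerate}
\end{Prop}

\begin{proof}
Choose general, non-isomorphic $\mu$-stable bundles $E_1,E_2$ of rank two with the following invariants.
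\[
\begin{array}{c|c|c|c|c}
&\vv(E_1)&\vv(E_2)&k(E_1)&k(E_2)\\ \hline
\text{case (1)}&(2,0,-2)&(2,0,6-k)&4&k-4\\
h^2=2&(2,h,1)&(2,h,4-k)&3/2&k-3/2\\
h^2=4&(2,h,1)&(2,h,5-k)&2&k-2
\end{array}
\]
These exist by Proposition \ref{Prop:AC} and Lemma \ref{Lem:lf}. By Proposition \ref{Prop:typeA} and Lemma \ref{Lem:goursat}, the orthogonal bundle $E_1\otimes E_2^\vee$ has holonomy $\SO_4$. It has $c_2=2k$ and $w_2=c_1(E_1)\bmod2$.

We now use induction on $N$. Suppose that $W$ is an orthogonal bundle of rank $N-1\geq4$ with holonomy $\SO_{N-1}$ and $c_2=2k$. The decomposition
\[
\mathfrak{so}_N=\mathfrak{so}_{N-1}\oplus\C^{N-1}
\]
is multiplicity-free and has no trivial summand. Moreover, $\chi(W)=2(N-1)-2k<0$. By Proposition \ref{Prop:enlarge}, $W\oplus\OO_X$ deforms to an irreducible $\SO_N$-bundle, which has the same $c_2$ and $w_2$ as $W$.
\end{proof}

An $\SO_N$-bundle with $w_2=0$ lifts to $\Spin_N$. Irreducible $\Spin_N$-bundles therefore exist in every charge $k\geq\max(N,8)$.

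\section{The exceptional groups}\label{sec:exceptional}

Each simple factor of each subgroup used below has embedding index one. The charge of an induced bundle is thus the sum of the charges of the factors.

\subsection{$G_2$, $F_4$ and $E_6$}

\begin{Prop}\label{Prop:GFE}
Irreducible bundles exist for $G_2$ in every charge $k\geq7$, and for $F_4$ and $E_6$ in every charge $k\geq9$.
\end{Prop}

\begin{proof}
Read the following table from top to bottom.
\[
\begin{array}{c|c|c|c}
H&G&\g/\h&\chi\text{ of each summand}\\ \hline
\SL_3&G_2&\mathbf3\oplus\overline{\mathbf3}&6-k\\
\Spin_9&F_4&\mathbf{16}&32-4k\\
F_4&E_6&\mathbf{26}&52-6k
\end{array}
\]
In each row, an irreducible $H$-bundle of charge $k$ has already been constructed. Proposition \ref{Prop:enlarge} applies to the induced $G$-bundle.
\end{proof}

\subsection{$E_7$}

\begin{Prop}\label{Prop:E7}
If $h^2=6$, then irreducible $E_7$-bundles exist in every charge $k\geq10$.
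\end{Prop}

\begin{proof}
The root subsystem $A_3+A_3+A_1\subset D_6+A_1$ gives a homomorphism from $\SL_4\times\SL_4\times\SL_2$ to the simply connected group $E_7$. Under it,
\begin{align*}
\mathbf{56}&=(\mathbf6,\mathbf1,\mathbf2)\oplus(\mathbf1,\mathbf6,\mathbf2)\oplus(\mathbf4,\overline{\mathbf4},\mathbf1)\oplus(\overline{\mathbf4},\mathbf4,\mathbf1),\\
\mathfrak e_7&=\mathfrak{sl}_4\oplus\mathfrak{sl}_4\oplus\mathfrak{sl}_2\oplus(\mathbf6,\mathbf6,\mathbf1)\oplus(\mathbf4,\mathbf4,\mathbf2)\oplus(\overline{\mathbf4},\overline{\mathbf4},\mathbf2).
\end{align*}
Since $\mathbf{56}$ is faithful, the kernel is $\{(\zeta,\zeta,\zeta^2):\zeta^4=1\}$. So the image $H$ is of the form \eqref{eq:group}, with $m=4$ and $(e_i)=(1,1,2)$.

By Lemma \ref{Lem:lf}, we can choose general $\mu$-stable bundles of classes
\[
(4,h,1),\qquad(4,h,0),\qquad(2,h,12-k).
\]
By \eqref{eq:charge}, their charges are $k_1=\frac{15}4$, $k_2=\frac{19}4$ and $k_3=k-\frac{17}2$. Proposition \ref{Prop:typeA} and Lemma \ref{Lem:goursat} give an $E_7$-bundle of charge $k$ with holonomy $H$. The summand $(\mathbf6,\mathbf6,\mathbf1)$ has Euler characteristic
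\[
72-12(k_1+k_2)=-30.
\]
Each of the last two summands has Euler characteristic
\[
64-8(k_1+k_2)-16k_3=-4-16k_3<0.
\]
The six summands of $\mathfrak e_7$ are non-trivial and pairwise non-isomorphic, so Proposition \ref{Prop:enlarge} applies.
\end{proof}

\subsection{$E_8$}

Here the rank and the first Chern class of the vector bundle that we need have a common factor, so $\mu$-stability requires an argument.

\begin{Lem}\label{Lem:nine}
If $h^2=2$, then there is a $\mu$-stable bundle of class $(9,3h,a)$ for every $a\leq1$.
\end{Lem}

\begin{proof}
The class $(9,3h,1)$ is primitive and isotropic. By Theorem \ref{Thm:MY}, it is the class of a Gieseker stable sheaf $E$. Suppose that $E$ is not $\mu$-stable. Then it has a filtration with torsion free $\mu$-stable factors of classes $(3l_i,l_ih,a_i)$, where $l_i\in\{1,2\}$. Each factor satisfies
\[
2l_i^2-6l_ia_i\geq-2.
\]
This gives $a_i\leq\frac23$ if $l_i=1$, and $a_i\leq\frac56$ if $l_i=2$. As the $a_i$ are integers, they are all non-positive, which contradicts $\sum a_i=1$. So $E$ is $\mu$-stable, and we conclude by Lemma \ref{Lem:lf}.
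\end{proof}

\begin{Prop}\label{Prop:E8}
If $h^2=2$, then irreducible $E_8$-bundles exist in every charge $k\geq9$.
\end{Prop}

\begin{proof}
The root subsystem $A_8$ gives a subgroup $H=\SL_9/\mu_3\subset E_8$, under which
\[
\mathfrak e_8=\mathfrak{sl}_9\oplus\Lambda^3\C^9\oplus(\Lambda^3\C^9)^\vee.
\]
Let $E$ be a general $\mu$-stable bundle of class $(9,3h,10-k)$, as provided by Lemma \ref{Lem:nine}. Then $\vv(E)^2=18(k-9)$, so $k(E)=k$. Since the rank is odd, $\End_0E$ is $\mu$-stable by Proposition \ref{Prop:typeA}. Taking $m=3$ and $e_1=1$ in \eqref{eq:group}, we obtain an $E_8$-bundle $P$ with holonomy $H$. The three summands above are non-trivial and pairwise non-isomorphic; in particular, $P$ is stable.

The representation $\Lambda^3\C^9$ has dimension $84$ and index $\binom72=21$. Hence
\[
c_2(\ad P)=(18+21+21)k=60k,\qquad\chi(P(\Lambda^3\C^9))=168-21k<0.
\]
The dual summand has the same Euler characteristic. So $P$ has charge $k$, and Proposition \ref{Prop:enlarge} applies.
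\end{proof}

\section{Main theorems}\label{sec:main}

We return to an arbitrary K3 surface with a generic K\"ahler class. The lower bounds come from the representations $V$ in the next table. Here $m(V)$ is the number of generators of the ring of invariants $\C[V]^G$; see \cite{Sch78}.
\[
\begin{array}{c|ccccccccc}
G&\SL_n&\Sp_{2n}&\Spin_N&\Spin_7&G_2&F_4&E_6&E_7&E_8\\ \hline
\dim V&n&2n&N&8&7&26&27&56&248\\
j(V)&1&1&2&2&2&6&6&12&60\\
m(V)&0&0&1&1&1&2&1&1&8
\end{array}
\]

\begin{proof}[Proof of Theorem \ref{Thm:Main1}]
An irreducible bundle has holonomy $G$, so (1) implies (2) by \eqref{eq:index}. Applying (2) to the representations in the table and rounding up gives (3). Finally, assume (3). Sections \ref{sec:classical} and \ref{sec:exceptional} provide a bundle of charge $k$ and holonomy $G$ on some K3 surface of Picard number one. Proposition \ref{Prop:twistor} then provides one on $X$.
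\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main2}]
Let $P$ be stable with holonomy $H$, so that the centralizer of $H$ in $G$ is finite. By Luna's criterion \cite{Lun75}, the $G$-orbit of a vector in $V^H$ is closed if and only if its orbit under this centralizer is closed. Hence all these $G$-orbits are closed, and $V^H$ meets the null cone only at the origin. The null cone is cut out by $m(V)$ homogeneous equations, so $\dim V^H\leq m(V)$. Now \eqref{eq:index} gives
\[
k\geq\frac{2(\dim V-m(V))}{j(V)}.
\]
For $G\neq E_8$, the table shows that $k\geq k_{\rm st}(G)$. For $G=E_8$ we use $\g^H=0$ instead, which gives $60k\geq496$ and so $k\geq9$.

For the converse, Theorem \ref{Thm:Main1} leaves only the charge $k=k_{\rm irr}(G)-1$ for $G=G_2$, $F_4$ and $\Spin_N$. In these cases, consider the following subgroups $H$ of embedding index one.
\[
\begin{array}{c|cccc}
G&G_2&F_4&\Spin_7,\ \Spin_8&\Spin_N\ (N\geq9)\\ \hline
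H&\SL_3&\Spin_8&G_2&\Spin_{N-1}\\
k&6&8&7&N-1
\end{array}
\]
In each case $\g^H=0$, and Theorem \ref{Thm:Main1} gives an irreducible $H$-bundle of charge $k$. The induced $G$-bundle is stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main3}]
Applying \eqref{eq:index} to $\C^N$ gives $k\geq N$. If $w=0$, then the bundle lifts to $\Spin_N$. For $N=5,6,7$, a spin or half-spin representation has $(\dim V,j(V))=(4,1)$, $(4,1)$ and $(8,2)$, respectively, so that $k\geq8$. The converse follows from Propositions \ref{Prop:BD} and \ref{Prop:twistor} and Remark \ref{Rem:w2}.
\end{proof}

\begin{Rem}\label{Rem:walls}
The lower bounds did not use genericity, so they hold for every K\"ahler class. If $X$ is projective, then the existence statements also hold for every ample class that lies on no wall for the rank and discriminant of $\ad P$, in the sense of \cite[\S4.C]{HL10}. Indeed, the chamber of such a class contains a generic $\omega$, and the stable summands of $\ad P$ remain stable throughout the chamber. We make no existence claim on the walls.
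\end{Rem}

\section{Automorphisms of $E_8$-bundles}

\begin{proof}[Proof of Corollary \ref{Cor:E8}]
The automorphism group of a polystable bundle is the centralizer of its holonomy $H$. Since $E_8$ has trivial centre, the last statement follows from Theorem \ref{Thm:Main1}.

Now let $k\leq8$. As $\omega$ is generic and $P$ is non-trivial, $H$ is semisimple and non-trivial. Choose a maximal torus in the centralizer of $H$, and let $L$ be the derived group of the centralizer of this torus. Then $L$ is a product of simple, simply connected groups $L_i$ of embedding index one, and $H\subset L$ has finite centralizer in $L$. So $P$ is induced from stable $L_i$-bundles whose charges add up to $k$.

By Theorem \ref{Thm:Main2}, we have $k\geq4$, and the only possible types for $L$ are
\[
A_1\ (k\geq4),\qquad A_2\ (k\geq6),\qquad D_4\ (k\geq7),\qquad A_3\text{ or }2A_1\ (k=8).
\]
Each of these types gives a single conjugacy class of Levi subgroups in $E_8$, and each is contained in $D_4$.

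Suppose that $L=\Spin_8$ and $k=7$. By \eqref{eq:index}, $H$ has non-zero invariants in all three $8$-dimensional representations. Since $H$ is reductive, these spaces of invariants are non-degenerate. So $H$ fixes a non-isotropic vector and a non-isotropic spinor, and it lies in $G_2$.

We conclude that for $k=4,5,6,7,8$, the group $H$ is conjugate to a subgroup of $\SL_2$, $\SL_2$, $\SL_3$, $G_2$ and $\Spin_8$, respectively. The centralizers of these groups in $\mathfrak e_8$ are the algebras in the statement, so the inclusions follow from (H1). By Theorem \ref{Thm:Main1}, each of these groups is itself the holonomy of a bundle of the given charge, which gives equality.
\end{proof}

\begin{Rem}\label{Rem:nine}
By Theorem \ref{Thm:Main1}, there are also $E_8$-bundles $P$ of charge $9$ with holonomy $E_6$. They satisfy $H^0(\ad P)=\mathfrak{sl}_3$, as predicted in \cite{MV96}. We have
\[
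\mathfrak e_8=\mathfrak e_6\oplus\mathfrak{sl}_3\oplus\mathbf{27}^{\oplus3}\oplus\overline{\mathbf{27}}^{\oplus3},\qquad\chi(P(\mathbf{27}))=0.
\]
Hence every first order deformation of $P$ comes from a deformation of the $E_6$-bundle, which is why the usual chain of subgroups ends there. These bundles depend on $60$ parameters. The irreducible $E_8$-bundles of charge $9$ depend on $60\cdot9-496=44$ parameters.
\end{Rem}

\begin{thebibliography}{99}
\bibitem{AB01} B.~Anchouche and I.~Biswas, \emph{Einstein--Hermitian connections on polystable principal bundles over a compact K\"ahler manifold}, Amer. J. Math. 123 (2001).
\bibitem{AHS} M.~F. Atiyah, N.~J. Hitchin and I.~M. Singer, \emph{Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc. London Ser. A 362 (1978).
\bibitem{Bal07} V.~Balaji, \emph{Principal bundles on projective varieties and the Donaldson--Uhlenbeck compactification}, J. Differential Geom. 76 (2007).
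\bibitem{BK08} V.~Balaji and J.~Koll\'ar, \emph{Holonomy groups of stable vector bundles}, Publ. Res. Inst. Math. Sci. 44 (2008).
\bibitem{BIKMSV} M.~Bershadsky, K.~Intriligator, S.~Kachru, D.~R. Morrison, V.~Sadov and C.~Vafa, \emph{Geometric singularities and enhanced gauge symmetries}, Nuclear Phys. B 481 (1996).
\bibitem{Don97} R.~Donagi, \emph{Principal bundles on elliptic fibrations}, Asian J. Math. 1 (1997).
\bibitem{DMW96} M.~J. Duff, R.~Minasian and E.~Witten, \emph{Evidence for heterotic/heterotic duality}, Nuclear Phys. B 465 (1996).
\bibitem{FMW97} R.~Friedman, J.~Morgan and E.~Witten, \emph{Vector bundles and F theory}, Comm. Math. Phys. 187 (1997).
\bibitem{FMW99} R.~Friedman, J.~Morgan and E.~Witten, \emph{Vector bundles over elliptic fibrations}, J. Algebraic Geom. 8 (1999).
\bibitem{tH81} G.~'t~Hooft, \emph{Some twisted self-dual solutions for the Yang--Mills equations on a hypertorus}, Comm. Math. Phys. 81 (1981).
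\bibitem{Huy16} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.
\bibitem{HL10} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.
\bibitem{Lun75} D.~Luna, \emph{Adh\'erences d'orbite et invariants}, Invent. Math. 29 (1975).
\bibitem{MV96} D.~R. Morrison and C.~Vafa, \emph{Compactifications of F-theory on Calabi--Yau threefolds I, II}, Nuclear Phys. B 473 and 476 (1996).
\bibitem{Muk84} S.~Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. 77 (1984).
\bibitem{Muk87} S.~Mukai, \emph{On the moduli space of bundles on K3 surfaces I}, in Vector bundles on algebraic varieties (Bombay, 1984), Oxford University Press, 1987.
\bibitem{RS88} A.~Ramanathan and S.~Subramanian, \emph{Einstein--Hermitian connections on principal bundles and stability}, J. Reine Angew. Math. 390 (1988).
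\bibitem{Sch78} G.~W. Schwarz, \emph{Representations of simple Lie groups with regular rings of invariants}, Invent. Math. 49 (1978).
\bibitem{Sla81} R.~Slansky, \emph{Group theory for unified model building}, Phys. Rep. 79 (1981).
\bibitem{Tau84} C.~H. Taubes, \emph{Self-dual connections on 4-manifolds with indefinite intersection matrix}, J. Differential Geom. 19 (1984).
\bibitem{Ver96} M.~Verbitsky, \emph{Hyperholomorphic bundles over a hyperk\"ahler manifold}, J. Algebraic Geom. 5 (1996).
\bibitem{Yos99} K.~Yoshioka, \emph{Irreducibility of moduli spaces of vector bundles on K3 surfaces}, arXiv:math/9907001.
\bibitem{Yos01} K.~Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces}, Math. Ann. 321 (2001).
\end{thebibliography}
\end{document}
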